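# Macroscopic Quantum Superpositions via an Echo in a Wide Double-Well Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A levitated particle released in a wide static double well develops interference fringes only if stray forces are reproducible to order $\epsilon^2$, where $\epsilon^3$ is Planck's constant in the units of the potential. We show that no static potential improves this scaling, and we present a protocol that does. Switching the sign of the same double well in seven stages cancels the linear response to stray forces and to trap misplacement, but preserves the cubic phase that produces the fringes. We derive the final state with an error of order $\epsilon$ in trace norm. For the three sizes of the static proposal, and at equal delocalization, the limiting formulas tolerate 36 to 3600 times larger stray forces, 9 to 890 times larger misplacement, and $3\times10^3$ to $3\times10^7$ times stronger amplitude noise. The fringes are 12 times wider, while the tolerance to white force noise falls by a factor of 1.9. With further controls, the tolerance to stray forces reaches the scale $\epsilon^{2/(n+1)}$ for any $n$. In contrast, we prove that no smooth potential of bounded duration, static or not, improves the scaling for white force noise.

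---

Interference of a levitated nanoparticle would extend the superposition principle to masses at which collapse models can be tested. Roda-Llordes *et al.* [1] proposed to obtain it by releasing a cooled particle near the top of a wide, dark, static double well. The particle expands, acquires a cubic phase, and shows Airy fringes at its outer turning point. That proposal has since been analyzed in detail [2] and optimized over quartic potentials [3]. Related schemes use optical pulses [4], a modulated force [5], or magnetic traps [6], and expansion in a dark inverted potential has been observed [7]. Experiments have also exposed an obstacle: stray forces and the alignment of the potentials change from one run to the next [8,9]. An echo removes such noise from Gaussian squeezing [9], and decoupling sequences are known for spin-based interferometers [10]. For nonharmonic dynamics, the remedy offered in [1] is a differential measurement on two matched particles (see also [11]), whose fringes have reduced visibility even without noise. One would like a protocol that (i) keeps full visibility with a single particle, (ii) is insensitive to slow forces and misalignment, (iii) gives fringes much wider than the zero-point motion, and (iv) remains fast, dark, and repeatable.

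In this paper, we construct a protocol with properties (i)–(iv). It uses the double well of [1] with one added control, the overall amplitude, which takes the values $+1$, $-1$, and $0$. The particle starts at the bottom of one well. Reversing the polarity turns this point into a hilltop, which provides coherent inflation [12] and later a recompression like that of the loop protocol [13]. The new element is an asymmetric echo [14]. The response function of the particle has a tall positive lobe and a low, long negative lobe. A constant force couples to the signed area of this function, which vanishes, whereas the nonharmonicity couples to its cube and survives. We also determine the limits of static potentials and of time-dependent control. All proofs are in the Supplemental Material (SM).

To be specific, a particle of mass $m$ moves along one axis. It starts in a thermal state, with occupation $\bar n$, of a trap with frequency $\Omega$ and zero-point motion $x_0=[\hbar/(2m\Omega)]^{1/2}$. After release it obeys the master equation of [2],

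$$
\begin{aligned}
\partial_t\rho={}&-\frac{i}{\hbar}\Big[\frac{p^2}{2m}+U(x,t)-fx,\rho\Big]-\frac{\Gamma}{2x_0^2}[x,[x,\rho]]\\
&-\frac{\pi S_1x_0^2}{\hbar^2}[U',[U',\rho]]-\frac{\pi S_2}{\hbar^2}[U,[U,\rho]] .
\end{aligned}\tag{1}
$$

Here $\Gamma$ describes thermal emission and white force noise, and $S_1$ and $S_2$ describe white fluctuations of the position and amplitude of the potential. We have added a stray force $f$ and allow the trap to be misplaced by $d$. Both are constant within a run.

The double well is $V(x)=m\omega^2[-x^2+x^4/(2D^2)]/2$, with frequency $\nu=\sqrt2\,\omega$ at its minima. We define

$$
\epsilon=\Big(\frac{\hbar}{m\nu D^2}\Big)^{1/3},\qquad r=\frac{\epsilon\,\Omega}{\nu}.\tag{2}
$$

The sizes L, XL, and XXL of [1] have $\omega/\Omega=10^{-2},10^{-3},10^{-4}$ and $D/x_0=10^4,10^6,10^8$. All three have $r=2^{-1/3}$ and $\epsilon=2^{1/6}\omega/\Omega$. We therefore study the *wide limit*, $\epsilon\to0$ at fixed $r$.

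From now on $m=\nu=D=1$, so that $\hbar=\epsilon^3$ and $V=(x^2-1)^2/8$ up to a constant. The initial fluctuations of position and momentum are $\epsilon^2Q$ and $\epsilon P$, with $[Q,P]=i$ and variances $\sigma_Q^2=(2\bar n+1)/(2r)$ and $\sigma_P^2=(2\bar n+1)r/2$. The scaled noise strengths are

$$
\lambda_0=2r\Gamma/\epsilon^2,\qquad \lambda_1=\pi S_1/r,\qquad \lambda_2=2\pi S_2/\epsilon^2 .
$$

Let us first describe how fringes form. Along a classical trajectory $x_c(t)$, let $u$ solve $\ddot u=-U''(x_c,t)\,u$ with $u(0)=0$ and $\dot u(0)=1$. Up to a Gaussian unitary, the state at time $T$ lies within trace distance $O(\epsilon)$ of a mixture of states $e^{-i\Phi(P)}\rho(0)e^{i\Phi(P)}$, where

$$
\Phi'(P)=\kappa(P-P_*)^2+Q_*,\qquad \kappa=\frac12\int_0^TU'''(x_c,t)\,u^3\,dt .\tag{3}
$$

This is the constant-angle approximation of [2], for which SM A supplies an error bound. Noise enters only through the random numbers $P_*$ and $Q_*$.

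The phase becomes visible at a focus, $u(T)=0$, where the position fluctuation equals $\epsilon^2Q/\dot u(T)$. For $\bar n=0$ and $\kappa>0$ its distribution is

$$
\mathcal P(Q)\propto e^{-P_*^2/2\sigma_P^2}\,e^{-2a\xi}\,\big|\mathrm{Ai}(a^2-\xi-ib)\big|^2,\qquad \xi=\frac{Q-Q_*}{\kappa^{1/3}},\tag{4}
$$

with $a=1/(4\sigma_P^2\kappa^{2/3})$ and $b=P_*/(2\sigma_P^2\kappa^{1/3})$. Without noise the minima are exact zeros. For small $a$, the first two maxima are separated by 2.23 times the Airy length $\kappa^{1/3}$. The number $Q_*$ shifts the fringes, while $P_*$ mainly changes their weight.

In a static potential, a force $f$ gives $Q_*=-f\epsilon^{-2}\int u\,dt$. For release from rest, the foci are the turning points. If the particle travels from $x_i$ to $x_f$, where it feels the forces $F_i$ and $F_f$, then (SM B)

$$
\int_0^T u\,dt=\frac{x_f-x_i}{F_i},\qquad \kappa=\frac{F_f^2-F_i^2}{2F_i^3}.\tag{5}
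$$

Closing the orbit cancels the stray force, but it cancels the cubic phase as well. More quantitatively, let $|U''|\le m\mu^2$ and $|U'''|\le J$ along the orbit. Then the force $f_*$ that moves the pattern by one Airy length obeys

$$
f_*\le\big(\hbar^2\mu^2J/12\big)^{1/3}=O(\epsilon^2),\tag{6}
$$

whatever the shape of the potential. For the double well of [1] and all the potentials searched in [3], this gives $f_*\le0.96\,\epsilon^2$.

Let us now introduce the echo. We take $U=c(t)V(x)$ and place the trap at the minimum $x=1$, so that $\ddot u=-cu$. We choose an expansion factor $R\ge2$ and define

$$
v_1=\sqrt{(R^2+1)/2},\quad v_2=\sqrt{5/8}\,R,\quad v_3=R/2,\quad v_4=\sqrt{(R^2+4)/8}.
$$

The control is given in Table I.

**Table I.** The echo sequence. Durations are in units of $1/\nu$.

| Stage | $c$ | Duration | Value for $R=10$ |
|---|---|---|---|
| 1 | $-1$ | $\frac12\operatorname{arccosh}R^2$ | 2.649 |
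| 2 | $+1$ | $\arcsin(v_1/R)+\arcsin(v_2/R)$ | 1.702 |
| 3 | $-1$ | $\frac12\operatorname{arccosh}4$ | 1.032 |
| 4 | $+1$ | $\pi/2$ | 1.571 |
| 5 | $0$ | $4(v_1+v_2-v_3-v_4)/R$ | 2.563 |
| 6 | $+1$ | $\arcsin(2v_4/R)$ | 0.805 |
| 7 | $-1$ | $\frac12\operatorname{arccosh}(R^2/4)$ | 1.956 |

The function $u$ rises to $R$, falls to $-R/2$, rests there, and returns to zero. The following relations hold exactly (SM C):

$$
u(T)=0,\qquad \dot u(T)=1,\qquad \int_0^Tu\,dt=0,\qquad \kappa=2\,(v_1^3+v_2^3-v_3^3-v_4^3).\tag{7}
$$

For large $R$, one has $\kappa\simeq1.357R^3$. The fringes form at the position of the initial trap, where the particle can be measured and recaptured. For $\bar n=0$, the largest delocalization is $R\,\Omega/\nu$ times $x_0$. This equals that of [1] when $R=D/x_s$, with $x_s$ the release point used there. For $R=10$ the run lasts $8.7/\omega$, compared with $8.1/\omega$ for the closed orbit of [1].

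We can now state the main result. Let $f=\epsilon\phi$ and $d=\epsilon\delta$. Let the control actually applied be $c+\epsilon\chi$, which covers errors in the amplitude and in the switching times. Keep $R$, $r$, $\bar n$, $\phi$, $\delta$, $\int|\chi|\,dt$, and $\lambda_{0,1,2}$ bounded, and let $z$ solve $\ddot z+cz=\phi$ with $z(0)=\delta$ and $\dot z(0)=0$.

*The position measured from the trap center at time $T$ is $\epsilon^2Q$, and the solution of Eq. (1) is given by Eq. (3), up to $O(\epsilon)$ in trace norm, with*

$$
\begin{gathered}
P_*=-\frac{\beta}{2\kappa},\qquad Q_*=Q_s+\alpha-\frac{\beta^2}{4\kappa},\\
\beta=\int_0^Tu^2(3cz+\chi)\,dt,\qquad \alpha=\int_0^Tuz\big(\tfrac32cz+\chi\big)\,dt .
\end{gathered}\tag{8}
$$

*Here $Q_s$ is a centered Gaussian of variance $\int(\lambda_0+\lambda_1c^2)u^2dt$. Amplitude noise adds to $\chi$ a white noise of strength $\lambda_2c^2$.*

The shift $Q_*$ contains no term linear in $\phi$, $\delta$, or $\chi$. Forces and misplacements of order $\epsilon$ thus have the effect that those of order $\epsilon^2$ have in a static potential.

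To compare the protocols, we take each noise source to be Gaussian and apply one criterion to both. The tolerance is the level at which the standard deviation of $Q_*$ reaches half an Airy length, or that of $P_*$ reaches $\sigma_P$, whichever comes first. Table II lists the results.

**Table II.** Fringe separation and tolerances in the wide limit, to leading order in $1/R$ and $x_s/D$, evaluated at $R=D/x_s=10$. Each protocol uses its more favorable position reference: the potential for the static protocol and the trap for the echo.

| Quantity | Static [1] | Echo | Ratio (L, XL, XXL) |
|---|---|---|---|
| Fringe separation | $1.99\,\epsilon^2$ | $24.7\,\epsilon^2$ | 12 |
| Stray force $f$ | $0.223\,\epsilon^2$ | $0.090\,\epsilon$ | 36, 360, 3600 |
| Misplacement $d$ | $6.3\,\epsilon^2$ | $0.63\,\epsilon$ | 8.9, 89, 890 |
| Amplitude noise $2\pi S_2$ | $4.4\,\epsilon^4$ | $1.67\,\epsilon^2$ | $3\times(10^3,10^5,10^7)$ |
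| White force noise $\lambda_0$ | 0.21 | 0.11 | 0.53 |
| Position noise $\lambda_1$ | 0.19 | 0.14 | 0.76 |
| Occupation $\bar n$ | 31 | 24 | 0.8 |

The static column corresponds to a fringe separation of $2.5x_0$ and a misplacement of $8x_0$. These values and $\bar n=31$ are consistent with the $2.5x_0$, $\sim10x_0$, and $\sim40$ reported in [1]. By Eq. (6), the echo's force tolerance exceeds that of every potential searched in [3] by a factor of at least $0.18/\epsilon$. The gain in amplitude noise arises because the centroid stays where the force vanishes, so it does not rely on the echo itself.

The switching adds two requirements. By the same criterion, each switch may jitter by $1.1\epsilon/\nu\approx0.9/\Omega$, and the overall amplitude may be off by a fraction $1.1\epsilon$. The timing requirement is $1.4\,\mu$s for $\Omega/2\pi=100$ kHz at all three sizes.

The exponent can be lowered further if the Taylor coefficients of the potential are controlled separately, in the spirit of composite pulses [15].

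*For every $n\ge2$ and $\kappa>0$ there is a time-dependent potential, polynomial of degree $n+1$ near the particle and independent of $\epsilon$, with the following property. For $S_2=0$ and exact controls, the position distribution converges to the cubic-phase pattern for $f=d=0$ whenever*

$$
|f|+|d|=o\big(\epsilon^{2/(n+1)}\big).\tag{9}
$$

SM D gives the construction. Slow uniform forces therefore impose no fundamental power law in $\epsilon$. The burden moves to the accuracy of the controls.

White force noise behaves differently. Hernández, Ranard, and Riedel showed that diffusion much stronger than $\hbar^{4/3}$ keeps a state close to a mixture of Gaussian states [16]. They also showed that this exponent is sharp, using a squeeze–cubic–squeeze sequence [17]. Their setting has diffusion in both quadratures, whereas Eq. (1) diffuses only the momentum. This degenerate case has been associated with subelliptic estimates [18], and a different bound is known for collisional decoherence [19]. In SM E we adapt the method of [16] to Eq. (1) and obtain an explicit inequality.

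*Let $S_1=S_2=0$, and let $U(x,t)$ be any potential with $|U''|\le m\mu^2$ and $|U'''|\le J$. Suppose that $\gamma=\max\{\mu,\,2(\Gamma\Omega^2)^{1/3}\}\le\Omega$. Then there is a mixture $\rho_G(t)$ of Gaussian states such that*

$$
\frac12\|\rho(t)-\rho_G(t)\|_1\le\frac{Jx_0^3\,t}{\hbar}\Big(\frac{\gamma}{\Gamma}\Big)^{3/2}.\tag{10}
$$

For large $\lambda_0$, the right-hand side equals $2\sqrt r\,Jt/\lambda_0$ in our units. No protocol with bounded $\mu$, $J$, and duration can therefore keep a finite distance from the Wigner-positive states as $\lambda_0\to\infty$. The echo keeps a finite distance for every finite $\lambda_0$ (SM E). Its scaling $\Gamma\propto\nu\epsilon^2$ is thus optimal, although we make no such claim for the prefactor.

To conclude, switching the polarity of a wide double well improves the tolerances to stray forces, misplacement, and amplitude noise by powers of $\epsilon$. It also widens the fringes and retains the optimal scaling for white force noise. The price is that the potential is no longer static, which Eq. (6) shows to be unavoidable for Airy fringes after release from rest. As in [1], the model is one-dimensional and assumes that no gas collision occurs during a run.

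Two limitations remain. First, Table II contains limiting values. The constant in the $O(\epsilon)$ bound grows with $R$, and we have neither evaluated it nor simulated the protocol, so corrections may be appreciable at size L. Second, for a 1.2 fg particle with $\Omega/2\pi=100$ kHz at size L, the tolerated force rises from 0.2 zN to 8 zN. The fluctuations reported in [9] are of order 10 aN, so the echo narrows the gap to present experiments without closing it.

## Supplemental Material

### A. The wide limit

We take $U$ piecewise continuous in $t$ and smooth in $x$, with bounded derivatives of order two and higher. Polynomial potentials are cut off smoothly far from the trajectory, which does not affect the limit.

Write $x=x_c+\epsilon q$ and $p=\dot x_c+\epsilon\Pi$, so that $[q,\Pi]=i\epsilon$, and set $k=U''(x_c,t)$. In the frame that follows $x_c$,

$$
\frac H\hbar=\frac{\Pi^2+kq^2-2\phi q}{2\epsilon}+h_\epsilon(q,t).
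$$

The function $h_\epsilon$ contains the Taylor remainder $U'''q^3/6+O(\epsilon q^4)$ and any further perturbation. The dissipator is $-\frac12\sum_j[A_{j\epsilon},[A_{j\epsilon},\rho]]$, with

$$
A_{0\epsilon}=\sqrt{\lambda_0}\,q,\qquad A_{1\epsilon}=\sqrt{\lambda_1}\,\frac{U'(x)-U'(x_c)}{\epsilon},\qquad A_{2\epsilon}=\sqrt{\lambda_2}\,\frac{U(x)-U(x_c)}{\epsilon^2}.
$$

We pass to the interaction picture of the quadratic term. This exact Gaussian transformation gives

$$
q(t)=y+\epsilon\,w\,Q,\qquad y=z+uP .\tag{S1}
$$

Here $\ddot w=-kw$ with $w(0)=1$ and $\dot w(0)=0$, and $\ddot z+kz=\phi$ with $z(0)=\delta$ and $\dot z(0)=0$. The Wronskian gives $w(T)=1/\dot u(T)$ at a focus.

**Lemma.** Let $h$ and $A_j$ be real polynomials in $q$, whose coefficients are integrable in time for $h$ and bounded for $A_j$. Suppose that $|A_{j\epsilon}|\le C(1+q^4)$ and

$$
|h_\epsilon-h|+\sum_j|A_{j\epsilon}-A_j|\le\epsilon B(t)(1+q^4),
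$$

with $\int_0^TB\,dt$ bounded. Then $\|\rho(T)-\rho_\infty(T)\|_1=O(\epsilon)$, where, with $y'=z+uP'$,

$$
\rho_\infty(P,P';t)=\rho(P,P';0)\exp\Big\{-\int_0^t\Big(i[h(y)-h(y')]+\frac12\sum_j[A_j(y)-A_j(y')]^2\Big)dt'\Big\}.
$$

*Proof.* The state $\rho_\infty$ solves the master equation whose generator $\mathcal L_\infty$ is obtained by replacing $h_\epsilon(q)$ and $A_{j\epsilon}(q)$ with $h(y)$ and $A_j(y)$. All these operators are diagonal in $P$. The kernel of $\rho_\infty$ is a Gaussian times the exponential of a polynomial with nonpositive real part. All its moments in $P$ and $Q$ are therefore bounded on $[0,T]$.

Now write

$$
h_\epsilon(q)-h(y)=(h_\epsilon-h)(q)+[h(q)-h(y)].
$$

The first term is a function of $q$ bounded by $\epsilon B(1+q^4)$. By Eq. (S1), the second is $\epsilon$ times a polynomial in $P$ and $Q$. The same splitting applies to $A_{j\epsilon}$ and $A_{j\epsilon}^2$. Hence $(\mathcal L-\mathcal L_\infty)\rho_\infty$ is a finite sum of terms $\epsilon M\rho_\infty N$. Each of $M$ and $N$ is a polynomial in $P$ and $Q$ or a polynomially bounded function of $q$. The Cauchy–Schwarz inequality gives

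$$
\|M\rho_\infty N\|_1\le\langle M^\dagger M\rangle^{1/2}\langle NN^\dagger\rangle^{1/2},
$$

and the time integral of the right-hand side is bounded.

The exact evolution is an average of unitary evolutions, so it contracts the trace norm. Duhamel's formula then yields

$$
\|\rho(T)-\rho_\infty(T)\|_1\le\int_0^T\|(\mathcal L-\mathcal L_\infty)\rho_\infty\|_1\,dt=O(\epsilon).\qquad\square
$$

The constant grows polynomially with $\phi$ and $\delta$, so the bound survives a Gaussian average over runs.

The damping factor in $\rho_\infty$ is an average over independent unit white noises $\eta_j$. Thus $\rho_\infty$ is a mixture of states $e^{-i\Phi}\rho(0)e^{i\Phi}$ with

$$
\Phi(P)=\int_0^T\Big[h(y)+\sum_j\eta_jA_j(y)\Big]dt .\tag{S2}
$$

In all our applications $h$ is cubic and the $A_j$ are at most quadratic, which gives Eq. (3). Equation (4) follows by Fourier transforming $e^{-i\Phi(P)-P^2/4\sigma_P^2}$ with

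$$
\int dv\,e^{iv^3/3+i\sigma v-av^2}=2\pi\,e^{a\sigma+2a^3/3}\,\mathrm{Ai}(\sigma+a^2),\tag{S3}
$$

which is obtained from the Airy integral by shifting $v\to v-ia$.

A thermal state is a pure Gaussian state of momentum variance $\sigma_P^2$, randomly displaced in $Q$ with variance $\sigma_Q^2-1/(4\sigma_P^2)$. This displacement simply adds to $Q_*$.

### B. Static potentials

Take $\phi=\delta=0$, and let $f/\epsilon^2$ and $\epsilon^2\lambda_2^{-1}$ be of order one. More precisely, we keep $f/\epsilon^2$ and $\lambda_2/\epsilon^2$ bounded. The lemma applies with

$$
h=\frac{U'''q^3}{6}-\frac{f}{\epsilon^2}\,q,\qquad A_1=\sqrt{\lambda_1}\,U''q,\qquad A_2=\frac{\sqrt{\lambda_2}}{\epsilon}\,U'q .
$$

Therefore $Q_*$ has mean $-f\epsilon^{-2}\int u\,dt$ and variance $\int(\lambda_0+\lambda_1U''^2+\lambda_2\epsilon^{-2}U'^2)u^2dt$. If $u(T)\ne0$, the position is dominated by $\epsilon uP$, whose distribution is still Gaussian. Fringes thus require a focus.

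If $F_i\neq0$, differentiating the equation of motion shows that $u=\dot x_c/F_i$, so the foci are the turning points. An integration by parts gives

$$
\int U'''\dot x_c^3\,dt=-2\int U''\dot x_c\ddot x_c\,dt=2\int U''U'\,dx=F_f^2-F_i^2,
$$

which proves Eq. (5).

With $L=|x_f-x_i|$, we have $f_*^3=\hbar^2|F_f^2-F_i^2|/(2L^3)$. The curvature bound gives $|F_f-F_i|\le\mu^2L$. Energy conservation gives $\int_{x_i}^{x_f}U'dx=0$, so the error bound of the trapezoidal rule gives $|F_f+F_i|\le JL^2/6$. Multiplying these two inequalities proves Eq. (6).

If $F_i=0$, a focus exists only when $U''=\mu_0^2>0$. Then $u=\sin(\mu_0t)/\mu_0$. At full periods $\kappa=0$, and at odd half periods $f_*^3=\hbar^2\mu_0^2|U'''|/12$, so Eq. (6) again holds. The orbits of [1,3] have $\mu^2\le5/2$ and $J\le3\sqrt2$, whence $f_*\le0.96\,\epsilon^2$.

For the protocol of [1], to leading order in $x_s$,

$$
x_f=\sqrt2,\qquad |F_f|=1/\sqrt2,\qquad F_i=x_s/2,\qquad \dot x_c^2=x_c^2(2-x_c^2)/4 .
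$$

It follows that $\kappa^{1/3}=4^{-1/3}/F_i$ and $|\dot u(T)|=|F_f|/F_i$. The substitution $s=1-x_c^2/2$ gives

$$
F_i^2\int\big(1,\;U''^2,\;U'^2\big)\,u^2\,dt=\Big(\frac{\sqrt2}{3},\;\frac{31}{42\sqrt2},\;\frac{\sqrt2}{63}\Big).
$$

A misplacement adds $d/\epsilon^2$ to $Q_*$. These expressions give the static column of Table II.

### C. The echo

For $0<g\le G$, let $v=\sqrt{(G^2+g^2)/2}$. Define the *ramp* $(g,G)$ as $c=-1$ for a time $\frac12\operatorname{arccosh}(G^2/g^2)$, followed by $c=+1$ for a time $\arcsin(v/G)$.

Start from $(u,\dot u)=(0,g)$. In the first part $u=g\sinh t$, which ends with $\dot u=v$ and $u^2+\dot u^2=G^2$. The second part rotates this point to $(G,0)$. Direct integration over the ramp gives

$$
\int u\,dt=2v-g,\qquad \int cu^3dt=\tfrac23\,(2v^3-g^3).\tag{S4}
$$

Table I consists of the ramp $(1,R)$, the time-reversed ramp $(R/2,R)$, the ramp $(R/2,R/2)$, a pause of length $t_5$, and the time-reversed ramp $(1,R/2)$. The four ramps have $v=v_1,\dots,v_4$, and $(u,\dot u)$ passes through

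$$
(0,1)\to(R,0)\to(0,-R/2)\to(-R/2,0)\to(-R/2,0)\to(0,1).
$$

We add the contributions (S4), with a minus sign for the last two ramps. The terms in $g$ cancel, leaving

$$
\int u\,dt=2(v_1+v_2-v_3-v_4)-Rt_5/2=0 .
$$

Since $V'''(1)=3$, we have $\kappa=\frac32\int cu^3dt$, and the same sum gives the value in Eq. (7).

Next, $\frac{d}{dt}(u\dot z-\dot uz)=\phi u$. Integrating and using Eq. (7) gives $z(T)=z(0)=\delta$. By Eq. (S1), the final position is $1+d+\epsilon^2Q$ for all $\phi$ and $\delta$.

Because $V(1+\epsilon q)=\epsilon^2q^2(1+\epsilon q/2)^2/2$, the lemma applies for a bounded control, with $B=C(1+|\chi|)$ and

$$
h=\tfrac12cq^3+\tfrac12\chi q^2,\qquad A_1=\sqrt{\lambda_1}\,cq,\qquad A_2=\tfrac12\sqrt{\lambda_2}\,cq^2 .
$$

Equation (S2) then gives $\Phi'=\kappa P^2+\beta P+\alpha+Q_s$. Completing the square proves Eq. (8).

We now evaluate the tolerances for large $R$. For $\delta=0$, write $z=\phi(u+\zeta)$. The term $\phi u$ only shifts $P_*$ by $-\phi$. In stage 1, $\zeta=e^{-t}-1$, which approaches $-1$. It remains bounded in stages 2–6, whose durations are bounded. It is also bounded in stage 7, since it solves $\ddot\zeta=\zeta+1$ there with $\zeta(T)=0$.

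The limiting functions and their integrals are listed below, with $u$ in units of $R$. The variable $s$ is the time left in stages 1 and 3, and the time elapsed in the others.

| Stage | Length | $u$ | $\zeta$ | $\int cu^3$ | $\int cu^2\zeta$ | $\int cu\zeta^2$ | $\int u^2$ | $\int c^2u^4$ |
|---|---|---|---|---|---|---|---|---|
| 1 | $\infty$ | $e^{-s}/\sqrt2$ | $-1$ | −0.118 | 0.250 | −0.707 | 0.250 | 0.063 |
| 2 | 1.697 | $(\cos s+\sin s)/\sqrt2$ | $1-2\cos s$ | 1.215 | −0.319 | 0.713 | 1.341 | 1.113 |
| 3 | 1.032 | $\frac12\sinh s$ | $5.991\cosh s-5.895\sinh s-1$ | −0.050 | −0.210 | −1.505 | 0.113 | 0.024 |
| 4 | $\pi/2$ | $-\frac12\sin s$ | $1+3.991\cos s+5.895\sin s$ | −0.083 | 1.511 | −29.206 | 0.196 | 0.037 |
| 5 | 2.576 | $-\frac12$ | $6.895-3.991s+s^2/2$ | 0 | 0 | 0 | 0.644 | 0 |
| 6 | $\pi/4$ | $-\frac12\cos s$ | $1-1.068\cos s-1.414\sin s$ | −0.074 | −0.073 | −0.093 | 0.161 | 0.034 |
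| 7 | $\infty$ | $-e^{-s}/\sqrt8$ | $0.245e^{-s}-1$ | 0.015 | 0.052 | 0.274 | 0.063 | 0.004 |
| Sum | | | | 0.905 | 1.212 | −30.52 | 2.767 | 1.275 |

Half an Airy length is $0.554R$. The square of a centered Gaussian variable of variance $\sigma^2$ has standard deviation $\sqrt2\sigma^2$. The entries of Table II follow.

*Stray force.* We have $Q_*=\frac32(-30.52-1.212^2/0.905)R\phi^2=-48.2R\phi^2$, which gives $\sigma_\phi=0.090$.

*Misplacement.* Here $z=\delta u+\delta(w-u)$. The difference $w-u$ equals $e^{-t}$ in stage 1. It is $O(1/R)$ in stages 2–6 and $O(e^s/R)$ in stage 7. Hence $P_*\to-\delta$, and $Q_*=O(\delta^2)$ is small compared with $R$. The tolerance is $\sigma_\delta=\sigma_P=0.63$.

*White noise.* The variance of $Q_s$ is $(2.767\lambda_0+2.123\lambda_1)R^2$, which gives $\lambda_0=0.11$ and $\lambda_1=0.14$. The thermal displacement of SM A gives $\bar n=24$ at $R=10$.

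*Control errors.* Here $Q_*=-\beta^2/4\kappa$, so the criterion is $\operatorname{Var}\beta=2.13R^4$. There are three cases:

- Amplitude noise gives $\operatorname{Var}\beta=1.275\lambda_2R^4$, so $\lambda_2=1.67$.
- Independent jitter $\epsilon\sigma_t$ of the six switches gives $\operatorname{Var}\beta=\sigma_t^2\sum(\Delta c)^2u^4=1.75\sigma_t^2R^4$, so $\sigma_t=1.1$.
- A relative amplitude error $\epsilon g$ gives $\beta=g\int cu^2dt=1.27gR^2$, so $\sigma_g=1.1$.

### D. Cancellation to any order

Measure $x$ from the stationary point and take $U=\sum_{k=1}^nc_k(t)\,x^{k+1}/(k+1)$. Choose $N>n/2$ distinct frequencies $\nu_i>0$. In stage $i$, set $c_1=\nu_i^2$ for a time $2\pi/\nu_i$.

Expand the classical solution as $x=\sum_kx_k$, where $x_k$ is homogeneous of degree $k$ in the initial position $d$, the initial velocity $v$, and the force $f$. Then $x_1=uv+wd+\zeta f$. At time $s$ into stage $i$,

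$$
u=\frac{\sin\nu_is}{\nu_i},\qquad w=\cos\nu_is,\qquad \zeta=\frac{1-\cos\nu_is}{\nu_i^2}.
$$

In particular, $x_1(T)=d$. For $2\le k\le n$, the equation of motion reads $\ddot x_k+c_1x_k=-c_kx_1^k+g_k$, where $g_k$ depends only on $c_1,\dots,c_{k-1}$. Multiplying by $u$ and integrating gives

$$
x_k(T)=\int_0^Tu\,(c_kx_1^k-g_k)\,dt .\tag{S5}
$$

We claim that the functions $u\cdot u^aw^b\zeta^e$ with $a+b+e=k$ are linearly independent. Otherwise a nonzero form of degree $k$ would vanish on $(u,w,\zeta)$. During stage $i$, this vector traces infinitely many projective points of the irreducible conic

$$
u^2=\zeta\,(2w+\nu_i^2\zeta).
$$

By Bézout's theorem, the form would be divisible by each of these $N$ distinct quadratics. This is impossible because $k<2N$.

The Gram matrix of the functions is therefore invertible. Taking $c_k$ in their span, we can make Eq. (S5) equal to any form of degree $k$ in $(d,v,f)$. We choose successively $x_2(T)=\kappa v^2$ and $x_3(T)=\dots=x_n(T)=0$. This gives

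$$
x(T)=d+\kappa v^2+O\big((|d|+|v|+|f|)^{n+1}\big).
$$

Now apply the lemma along the exact trajectory with $v=0$, including $f$ in the potential. Its constants are uniform for small $\Delta=|f|+|d|$. The coefficient of the cubic phase is $\kappa+O(\Delta)$. The response functions at time $T$ are the derivatives of $x(T)$ with respect to $v$ and $d$, so the measured quantity is

$$
\frac{x-d}{\epsilon^2}=[1+O(\Delta^n)]\,Q+O(\Delta^n/\epsilon)\,P+O(\Delta^{n+1}/\epsilon^2).
$$

Under condition (9), all three corrections vanish. The measured operator is then $Q$ conjugated by a Gaussian unitary that tends strongly to the identity. Its distribution therefore converges in total variation to that for $f=d=0$. $\square$

### E. White force noise

We restore units, absorb $f$ into $U$, and set $\Lambda=\Gamma/(2x_0^2)$. The initial state is a mixture of coherent states of the trap, so it suffices to treat one of them.

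We use the Gaussian trajectories of a continuous position measurement [20]. Let $\tau$ be the pure Gaussian state with mean $(\bar x,\bar p)$ and covariance $\Sigma$, which evolve according to

$$
\begin{aligned}
d\bar x&=(\bar p/m)\,dt+\sqrt{8\Lambda}\,\Sigma_{xx}\,dW,\qquad d\bar p=-U'(\bar x,t)\,dt+\sqrt{8\Lambda}\,\Sigma_{xp}\,dW,\\
\dot\Sigma&=M\Sigma+\Sigma M^{\mathsf T}+\operatorname{diag}(0,2\hbar^2\Lambda)-8\Lambda\,\Sigma\,\mathbf e_x\mathbf e_x^{\mathsf T}\Sigma .
\end{aligned}
$$

Here $W$ is a Wiener process, $M=\begin{pmatrix}0&1/m\\-mk&0\end{pmatrix}$, and $k=U''(\bar x,t)/m$. These equations preserve $\det\Sigma=\hbar^2/4$.

A Gaussian Wigner function satisfies $\partial_\Sigma=\frac12\nabla\nabla^{\mathsf T}$. In Itô's formula, the diffusion of the mean therefore cancels the last term of $\dot\Sigma$. What remains is the generator of Eq. (1), with $U$ replaced by its quadratic expansion about $\bar x$.

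Let $\delta U$ be the remainder of that expansion, so that $|\delta U|\le J|x-\bar x|^3/6$. For $\rho_G=\mathbb E\,\tau$, Duhamel's formula gives

$$
\frac12\|\rho-\rho_G\|_1\le\frac1{2\hbar}\int_0^t\mathbb E\,\|[\delta U,\tau]\|_1\,dt'\le\frac{\sqrt{15}\,J}{6\hbar}\int_0^t\mathbb E\,\Sigma_{xx}^{3/2}\,dt' .\tag{S6}
$$

It remains to bound $\Sigma_{xx}$ for an arbitrary function $k(t)$ with $|k|\le\mu^2$. The variable $Z=(\Sigma_{xp}+i\hbar/2)/(m\Sigma_{xx})$ obeys

$$
\dot Z=-Z^2-k+ig,\qquad g=4\Gamma\Omega,\qquad Z(0)=i\Omega .
$$

Write $Z=\dot Y/Y$, where $\ddot Y=(ig-k)Y$, $Y(0)=1$, and $\dot Y(0)=i\Omega$. Since $\frac{d}{dt}\operatorname{Im}(Y^*\dot Y)=g|Y|^2$, the function $Y$ never vanishes, and

$$
\Sigma_{xx}=\frac{x_0^2\,\Omega\,|Y(t)|^2}{\Omega+g\int_0^t|Y|^2dt'} .
$$

The definition of $\gamma$ gives $g\le\gamma^3/(2\Omega)\le\gamma^2/2$. Hence $|\ddot Y|\le1.12\gamma^2|Y|$.

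For $t\le1/\gamma$, comparison with the hyperbolic solution gives

$$
|Y|\le\cosh1.06+\frac{\Omega}{\gamma}\,\frac{\sinh1.06}{1.06}\le\frac{3\Omega}{\gamma}.
$$

Therefore $\Sigma_{xx}\le9x_0^2\Omega^2/\gamma^2\le9x_0^2\gamma/(8\Gamma)$.

For $t\ge1/\gamma$, let $K(s)=-s(1-\gamma s)^2$. Two integrations by parts give

$$
Y(t)=\int_0^{1/\gamma}\big[K''(s)\,Y(t-s)-K(s)\,\ddot Y(t-s)\big]ds .
$$

On this interval, $\int K''^2ds=4\gamma$ and $\int K^2ds=1/(105\gamma^3)$. The Cauchy–Schwarz inequality yields

$$
|Y(t)|^2\le\Big(2+\frac{1.12}{\sqrt{105}}\Big)^2\gamma\int_0^t|Y|^2dt'\le\frac92\,\gamma\int_0^t|Y|^2dt' .
$$

So $\Sigma_{xx}\le9x_0^2\gamma/(8\Gamma)$ at all times. Inserting this in Eq. (S6) proves Eq. (10), because $(\sqrt{15}/6)(9/8)^{3/2}<1$. $\square$

Conversely, consider the echo with white force noise alone. Its limiting Wigner function is proportional to

$$
e^{-P^2/2\sigma_P^2}\int dv\,\exp\Big[iv(Q-\kappa P^2)-\frac{i\kappa v^3}{12}-\frac{(\sigma_Q^2+\operatorname{Var}Q_s)\,v^2}{2}\Big].
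$$

By Eq. (S3), this is a positive function times an Airy function whose argument is real and linear in $Q$. It is therefore negative somewhere for every finite $\lambda_0$. Each value of the Wigner function is the expectation of a bounded operator, a displaced parity. The limiting state thus lies at a nonzero trace distance from all Wigner-positive states. By the lemma, the exact state keeps a nonzero distance as $\epsilon\to0$.
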